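\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\shHom}{\underline{\operatorname{Hom}}}

\begin{document}

\title{The vertex algebroid of the de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X$ be a $C^\infty$ manifold, a complex manifold or a smooth algebraic
variety over $\bbC$. This note gives a short, self-contained proof of the main
theorem of Bressler's paper \cite{B1}: an exact vertex algebroid over the de
Rham complex of $X$ exists and is unique up to a unique isomorphism (Theorem
\ref{main}), and it has a coordinate-free presentation by generators and
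relations (Proposition \ref{presentation}).

This algebroid gives rise to the chiral de Rham complex. In \cite{MSV} and
\cite{GMS3} it is obtained by gluing local models, after a computation of the
effect of a change of coordinates or of frame. The proof in \cite{B1} (see also
\cite{B2}), which follows a strategy of \cite{BD}, avoids that computation. It
shows that exact vertex algebroids exist locally, that they form a torsor under
the Picard stack of exact Courant algebroids, and that this stack is trivial
over the de Rham complex. For the whole chiral de Rham complex there are also a
construction from formal loops \cite{KV} and coordinate-free presentations
\cite{H}, \cite{LM}.

We use no local models, gluing, Courant algebroids or vertex algebras. Let
$\fg$ be the Lie algebra of contractions and Lie derivatives. A section of an
exact vertex algebroid is determined by its anchor and its pairings with $\fg$.
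We therefore look for the algebroid inside the complex of pairs
\[
(\text{a derivation of }\Omega^\bullet_X,\ \
\text{a $\bbC$-linear map }\fg\to\Omega^\bullet_X) .
\]
There every operation is given by a global one-line formula, the relations among
the generators hold for reasons of degree, and each axiom is checked in a few
lines. The map which records the anchor and the pairings then proves uniqueness.

The use of $\fg$, its lifting from degree $-1$, and the complex
$\widetilde\cU$ below with its pairing come from \cite[\S 5]{B1}. Checking
identities on generators is a standard device for Courant algebroids; see, for
example, \cite{KSSV}. What appears to be new is the realization of the algebroid
as a subcomplex of the complex of pairs, and the resulting proof. The
classification results of \cite[\S 4]{B1}, which serve there as a means to the
theorem, are neither used nor reproved.

\section{Vertex algebroids}

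\subsection{Conventions}
Complexes are complexes of sheaves of $\bbC$-vector spaces on $X$. Their
differentials are all denoted by $\delta$, and $\otimes$ means $\otimes_\bbC$.

Let $X^\sharp$ be $X$ with the de Rham complex as its structure sheaf. We write
$\cO=\cO_{X^\sharp}=\Omega^\bullet_X$, $\cT=\cT_{X^\sharp}$ for the derivations
of $\cO$, and $\Omega=\Omega^1_{X^\sharp}$ for the $\cO$-dual of $\cT$. The
canonical derivation $d:\cO\to\Omega$ is a morphism of complexes, and its image
generates $\Omega$ over $\cO$. The symbols $\cO_X$ and $\cT_X$ stand for
ordinary functions and vector fields.

\subsubsection{Signs}
Multilinear formulas are written without Koszul signs. Such a formula is to be
read as an equality of morphisms of complexes defined on a tensor product, a
permutation of the variables standing for the symmetry of that product. For
instance, the last term of (V5) below carries the sign $(-1)^{|f|(|u|+|v|)}$.
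Our manipulations of these formulas consist of adding and composing such
morphisms, so they are valid as written.

\subsubsection{Anchors}
If a complex comes with a morphism $\pi$ to $\cT$, its sections act on $\cO$ and
pair with $\Omega$ through $\pi$. Thus $uf=\pi(u)(f)$, $uvf=u(vf)$,
$[u,v]f=uvf-vuf$, and $\omega(u)=\omega(\pi(u))$ for $\omega\in\Omega$.
Expanding the commutators gives
\begin{equation}\label{three}
uvwf=[u,v]wf+v[u,w]f+vwuf ,
\end{equation}
and the Leibniz rule gives
\begin{equation}\label{two}
uv(fg)-f\,uvg-g\,uvf=(uf)(vg)+(ug)(vf) .
\end{equation}

\subsection{The axioms}
We recall the definition from \cite{GMS2}, in the form given to it in
\cite{B1}. A \emph{vertex $\cO$-algebroid} is a complex $\cV$ with morphisms of
complexes
\begin{gather*}
*:\cO\otimes\cV\to\cV,\qquad [\ ,\ ]:\cV\otimes\cV\to\cV,\qquad
\langle\ ,\ \rangle:\cV\otimes\cV\to\cO,\\
\pi:\cV\to\cT,\qquad \partial:\cO\to\cV
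\end{gather*}
such that the pairing is symmetric, the anchor $\pi$ preserves brackets,
$1*v=v$, $\pi\partial=0$, and
\begin{align}
f*(g*u)-(fg)*u&=(uf)*\partial g+(ug)*\partial f \tag{V1}\\
[u,f*v]&=(uf)*v+f*[u,v] \tag{V2}\\
[u,v]+[v,u]&=\partial\langle u,v\rangle \tag{V3}\\
\pi(f*u)&=f\pi(u) \tag{V4}\\
\langle f*u,v\rangle&=f\langle u,v\rangle-uvf \tag{V5}\\
u\langle v,w\rangle&=\langle[u,v],w\rangle+\langle v,[u,w]\rangle \tag{V6}\\
\partial(fg)&=f*\partial g+g*\partial f \tag{V7}\\
[u,\partial f]&=\partial(uf) \tag{V8}\\
\langle u,\partial f\rangle&=uf \tag{V9}\\
[u,[v,w]]&=[[u,v],w]+[v,[u,w]] \tag{V10}
\end{align}
for $f,g\in\cO$ and $u,v,w\in\cV$. Morphisms are morphisms of complexes
compatible with these five maps.

As in \cite[3.4]{B1}, the derivation $\partial$ is understood to induce a map
$i:\Omega\to\cV$ with $i(f\,dg)=f*\partial g$. This is automatic for algebraic
$X$; in the other two cases it is part of the meaning of ``derivation''. By (V5)
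and (V9),
\begin{equation}\label{adjoint}
\langle i(\omega),v\rangle=\omega(v).
\end{equation}

\subsubsection{Remark}
The right-hand side of (V1) is misprinted in \cite[3.2]{B1} with the opposite
sign. The sign above is the one given by the vertex algebra identities of
\cite[2.4]{B1}. It is also forced by (V5), according to which the pairing of the
left-hand side of (V1) with $v$ is the left-hand side of \eqref{two}.

\subsection{Exactness}
One calls $\cV$ \emph{exact} if $\pi$ induces an isomorphism
$\cV/i(\Omega)\to\cT$. In that case $i$ is injective by \eqref{adjoint}. We then
regard $\Omega$ as a subcomplex of $\cV$, so that $\cV$ is an extension of $\cT$
by $\Omega$ and $\partial=d$.

\section{The algebroid over the de Rham complex}

\subsection{Contractions and Lie derivatives}
Let $\fg\subset\cT$ consist of the contractions $\iota_\xi$, in degree $-1$, and
the Lie derivatives $L_\xi=\delta(\iota_\xi)$, in degree $0$, where
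$\xi\in\cT_X$. By Cartan's formulas $\fg$ is a differential graded Lie
subalgebra; it is the $\widetilde\cT_X$ of \cite{B1}. The letters $x,y$ will
always denote sections of $\fg$.

Let $\tau:\cO\otimes\fg\to\cT$ be the map $a\otimes x\mapsto ax$. Let
$K\subset\cO\otimes\fg$ be the subsheaf, in degree $-1$, spanned by the sections
$f\otimes\iota_\xi-1\otimes\iota_{f\xi}$ with $f\in\cO_X$, $\xi\in\cT_X$.

\subsubsection{Lemma}\label{tangent}
The map $\tau$ is surjective, and its kernel is generated over $\cO$ by $K$ and
$\delta K$.

\begin{proof}
Clearly $\tau$ kills $K$, hence $\delta K$. The latter is spanned by the sections
$\delta f\otimes\iota_\xi+f\otimes L_\xi-1\otimes L_{f\xi}$. Let $t_j$ be local
coordinates on $X$ (\'etale coordinates in the algebraic case), with dual vector
fields $\xi_j$. Modulo $K$ and $\delta K$, the module $\cO\otimes\fg$ is locally
generated by the $1\otimes L_{\xi_j}$ and $1\otimes\iota_{\xi_j}$. Their images
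under $\tau$ are the partial derivatives with respect to $t_j$ and $\delta t_j$,
which form a basis of $\cT$.
\end{proof}

\subsubsection{Lemma}\label{vanishing}
A morphism of complexes from $\fg\otimes\fg$ to a complex concentrated in
non-negative degrees is zero.

\begin{proof}
It vanishes in negative degrees, and the remaining component of $\fg\otimes\fg$
is spanned by the sections
$L_\xi\otimes L_\eta=\delta(\iota_\xi\otimes L_\eta)$.
\end{proof}

\subsection{The complex of pairs}
Put
\[
\cM=\cT\oplus\shHom_\bbC(\fg,\cO).
\]
For $u\in\cM$ we denote the first component by $\pi(u)$ and the value of the
second one at $x$ by $u_x$. Since $\fg$ lies in degrees $\leq0$ and $\cO$ in
degrees $\geq0$, the second summand lies in degrees $\geq 0$. Hence
\begin{equation}\label{negative}
\pi:\cM\to\cT\ \text{ is bijective in negative degrees.}
\end{equation}

Embed $\fg$ and $\Omega$ in $\cM$ by
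\[
\pi(y)=y,\quad y_x=0;\qquad\qquad \pi(\omega)=0,\quad\omega_x=\omega(x).
\]
The second map is injective because $\tau$ is surjective; in particular $\Omega$
lies in degrees $\geq0$. Put $\partial=d$, and define $f*u$ by
\begin{equation}\label{star}
\pi(f*u)=f\pi(u),\qquad (f*u)_x=f\,u_x-uxf .
\end{equation}
Then $1*u=u$, $\pi\partial=0$ and $f*\omega=f\omega$. The identities (V4) and
(V7) are clear. Both sides of (V1) have zero anchor, and the equality of their
values at $x$ is \eqref{two} with $v=x$. So (V1) holds in $\cM$.

\subsubsection{Equivariance}\label{equivariance}
The Lie algebra $\fg$ acts on $\cO$, $\cT$, $\Omega$ and $\fg$. Hence it acts on
$\cM$:
\begin{equation}\label{action}
\pi(y\cdot u)=[y,\pi(u)],\qquad (y\cdot u)_x=y(u_x)-u_{[y,x]} .
\end{equation}
Multiplication by $\cO$ on $\cO$ and $\cT$, the commutator on $\cT$, the
inclusion $\fg\subset\cT$, the evaluation maps and the action \eqref{action}
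itself are morphisms of complexes of $\fg$-modules. The embeddings and the
operation $*$ above are built from these, and so are the pairing and the bracket
below. Therefore all of them commute with $\delta$ and are $\fg$-equivariant;
for a binary operation this means that $\fg$ acts by derivations of it.

\subsection{The extension}
Let $\widetilde\cU=\Omega\oplus(\cO\otimes\fg)$, and let $\cU\subset\cM$ be the
image of
\[
p:\widetilde\cU\to\cM,\qquad p(\omega+a\otimes x)=\omega+a*x .
\]
It is a subcomplex, stable under $\fg$ by \ref{equivariance} and under $*$ by
(V1). Thus $\cU$ is the smallest subsheaf of vector spaces in $\cM$ which is
stable under $*$ and contains all $df$ and all $x$. We refer to the sections
$df$ and $x$ as \emph{the generators}.

\subsubsection{Lemma}\label{exact}
The anchor induces an isomorphism $\cU/\Omega\to\cT$.

\begin{proof}
By (V1), $\cU/\Omega$ is an $\cO$-module and $p$ induces an $\cO$-linear
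surjection $\cO\otimes\fg\to\cU/\Omega$. Its composition with $\pi$ is $\tau$.
By \eqref{negative} we have $p(K)=0$, hence $p(\delta K)=0$. Now apply Lemma
\ref{tangent}.
\end{proof}

\subsubsection{Remark}
The equality $p(\delta K)=0$ says that $L_{f\xi}=f*L_\xi+\delta f*\iota_\xi$.
Evaluated at $L_\eta$, it reads $0=-\xi\eta f+\xi\eta f$. This is the familiar
cancellation between the bosonic and the fermionic anomaly.

\subsection{The pairing}
For $u\in\cU$ put
\begin{equation}\label{pairing}
\langle u,\omega+b*y\rangle=\omega(u)+b\,u_y-yub .
\end{equation}
In particular, $\langle u,y\rangle=u_y$.

\subsubsection{Lemma}\label{lemma:pairing}
Formula \eqref{pairing} defines a symmetric pairing on $\cU$ which satisfies
(V5) and (V9).

\begin{proof}
The right-hand side is a well-defined function of $u$ and of
$\omega+b\otimes y\in\widetilde\cU$. For $u=p(\omega'+a\otimes x)$ it equals
\begin{equation}\label{gram}
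a\,\omega(x)+b\,\omega'(y)-b\,xya-a\,yxb-(ya)(xb).
\end{equation}
This is a symmetric form on $\widetilde\cU$. It vanishes when the first argument
is in $\ker p$, hence also when the second one is, so it descends to $\cU$.

The identity (V9) is clear, and so is (V5) for $v\in\Omega$. For $v=b*y$,
\begin{align*}
\langle f*u,v\rangle&=b(f\,u_y-uyf)-y(f\,ub)\\
&=f\langle u,v\rangle-b\,uyf-(ub)(yf)=f\langle u,v\rangle-uvf .\qedhere
\end{align*}
\end{proof}

\subsection{The bracket}
For $u,v\in\cU$ define $[u,v]\in\cM$ by
\begin{equation}\label{bracket}
\pi([u,v])=[\pi(u),\pi(v)],\qquad
[u,v]_x=u(v_x)-v(u_x)+\langle x\cdot u,v\rangle .
\end{equation}

\subsubsection{Lemma}\label{lemma:bracket}
The bracket satisfies (V2), (V3), (V8) and
\begin{equation}\label{right}
[u,y]=d(u_y)-y\cdot u .
\end{equation}
It takes values in $\cU$.

\begin{proof}
In each of the four identities the anchors of the two sides agree, so we compare
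the values at $x$. For (V3), (V8) and \eqref{right},
\begin{align*}
[u,v]_x+[v,u]_x&=\langle x\cdot u,v\rangle+\langle u,x\cdot v\rangle
 =x\langle u,v\rangle,\\
[u,df]_x&=uxf+[x,u]f=xuf,\\
[u,y]_x&=-y(u_x)+x(u_y)-u_{[x,y]}=x(u_y)-(y\cdot u)_x .
\end{align*}
For (V2), formula \eqref{star} and (V5) give
\begin{align*}
[u,f*v]_x&=u(f\,v_x-vxf)-f\,v(u_x)+f\langle x\cdot u,v\rangle-v[x,u]f\\
&=(uf)v_x+f[u,v]_x-uvxf+v[u,x]f,\\
\bigl((uf)*v+f*[u,v]\bigr)_x&=(uf)v_x+f[u,v]_x-vxuf-[u,v]xf ,
\end{align*}
and these are equal by \eqref{three}.

Finally, the sections $v\in\cU$ with $[u,v]\in\cU$ include the generators, by
(V8) and \eqref{right}, and are stable under $*$, by (V2).
\end{proof}

\subsubsection{Proposition}\label{existence}
$\cU$ is an exact vertex $\cO$-algebroid.

\begin{proof}
Only (V6) and (V10) remain. Fix $u,v$ and put
\begin{align*}
I(w)&=u\langle v,w\rangle-\langle[u,v],w\rangle-\langle v,[u,w]\rangle,\\
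J(w)&=[u,[v,w]]-[v,[u,w]]-[[u,v],w].
\end{align*}
Expanding by (V2) and (V5), and using \eqref{three}, we get
\begin{align*}
I(f*w)&=fI(w)-uwvf+w[u,v]f+wvuf+[u,w]vf=fI(w),\\
J(f*w)&=f*J(w)+(uvf-vuf-[u,v]f)*w=f*J(w).
\end{align*}
So it suffices to show that $I$ and $J$ vanish on the generators. By (V8) and
(V9), $I(df)=uvf-[u,v]f-vuf=0$ and $J(df)=d\,I(df)=0$. By \eqref{right},
\[
I(x)=u(v_x)-[u,v]_x-v(u_x)+\langle v,x\cdot u\rangle ,
\]
which is zero by the definition \eqref{bracket}. Lastly, \eqref{right} gives
\begin{align*}
J(x)&=d\bigl(u(v_x)-v(u_x)-[u,v]_x\bigr)
 -[u,x\cdot v]+[v,x\cdot u]+x\cdot[u,v]\\
&=-d\langle x\cdot u,v\rangle+[v,x\cdot u]+[x\cdot u,v],
\end{align*}
where the second line uses \eqref{bracket} and the equivariance of the bracket.
This is zero by (V3).
\end{proof}

\subsection{Uniqueness}
Following \cite[5.3]{B1}, call a morphism of complexes $\psi:\fg\to\cV$ a
\emph{rigidification} of the vertex $\cO$-algebroid $\cV$ if it preserves
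brackets and $\pi\psi(x)=x$. By Lemma \ref{vanishing} every rigidification
satisfies
\begin{equation}\label{isotropic}
\langle\psi x,\psi y\rangle=0 .
\end{equation}

\subsubsection{Lemma}\label{rigid}
An exact vertex $\cO$-algebroid $\cV$ has exactly one rigidification. For
$\cV=\cU$ it is the embedding of $\fg$.

\begin{proof}
Since $\Omega$ lies in degrees $\geq0$, the anchor is bijective in degree $-1$.
So there is exactly one morphism of complexes $\psi$ with $\pi\psi(x)=x$: it
sends $\iota_\xi$ to its only preimage and $L_\xi$ to $\delta\psi(\iota_\xi)$.
The morphism $x\otimes y\mapsto[\psi x,\psi y]-\psi[x,y]$ takes values in
$\Omega$, and so vanishes by Lemma \ref{vanishing}.
\end{proof}

\subsubsection{Theorem}\label{main}
For every exact vertex $\cO$-algebroid $\cV$ there is exactly one morphism
$\cV\to\cU$, and it is an isomorphism. Thus an exact vertex
$\cO_{X^\sharp}$-algebroid exists, and any two are related by a unique
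isomorphism.

\begin{proof}
Let $\psi$ be the rigidification of $\cV$. Define a morphism of complexes
$\Phi:\cV\to\cM$ by
\[
\pi(\Phi v)=\pi(v),\qquad(\Phi v)_x=\langle v,\psi x\rangle .
\]
A morphism of vertex algebroids $\cV\to\cU$ sends $\psi x$ to $x$, by Lemma
\ref{rigid}, and preserves anchors and pairings. So it can only be $\Phi$.

The map $\Phi$ is the identity on $\Omega$ by \eqref{adjoint}, sends $\psi y$ to
$y$ by \eqref{isotropic}, and commutes with $*$ by (V4) and (V5). Since $\cV$ is
exact and $\tau$ is surjective, $\cV$ is locally spanned by the sections
$\omega+b*\psi y$. Hence $\Phi(\cV)=\cU$. Being a morphism of extensions of
$\cT$ by $\Omega$, the map $\Phi:\cV\to\cU$ is bijective. It preserves the
pairing, because \eqref{adjoint} and (V5) give
\[
\langle u,\omega+b*\psi y\rangle=\omega(u)+b\langle u,\psi y\rangle-yub ,
\]
which is \eqref{pairing}.

It remains to compare the brackets. By (V6),
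\[
\langle[\psi x,u],\psi y\rangle
=x\langle u,\psi y\rangle-\langle u,\psi[x,y]\rangle ,
\]
so $\Phi[\psi x,u]=x\cdot\Phi u$. By (V6), followed by (V3) and (V9),
\begin{align*}
\langle[u,v],\psi x\rangle
&=u\langle v,\psi x\rangle-\langle v,[u,\psi x]\rangle\\
&=u\langle v,\psi x\rangle-v\langle u,\psi x\rangle
 +\langle[\psi x,u],v\rangle .
\end{align*}
The last expression is $[\Phi u,\Phi v]_x$. Hence $\Phi[u,v]=[\Phi u,\Phi v]$.
\end{proof}

\subsection{Generators and relations}
We now deduce the presentation stated in \cite[5.3]{B1}. Recall that
$\cO\otimes\fg$ is a Lie $\cO$-algebroid, the action algebroid, with anchor
$\tau$ and bracket
\[
[a\otimes x,b\otimes y]=ab\otimes[x,y]+a(xb)\otimes y-b(ya)\otimes x .
\]
By Lemma \ref{exact}, $p$ and the projection to $\cO\otimes\fg$ identify
\begin{equation}\label{fibre}
\widetilde\cU\cong\cU\times_{\cT}(\cO\otimes\fg).
\end{equation}
On the fibre product define $*$ and the bracket componentwise, take the anchor
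and the pairing from $\cU$, and put $\partial f=(df,0)$. In the first component
the axioms hold by Proposition \ref{existence}, and in the second they reduce to
those of a Lie algebroid. So $\widetilde\cU$ is a vertex $\cO$-algebroid, and
$p:\widetilde\cU\to\cU$ is a morphism. The map $x\mapsto1\otimes x$ is a
rigidification, and $a*(1\otimes x)=a\otimes x$.

\subsubsection{Proposition}\label{presentation}
Let $\cV$ be any vertex $\cO$-algebroid and $\psi$ a rigidification of $\cV$.
\begin{enumerate}
\item There is a unique morphism $\Psi:\widetilde\cU\to\cV$ with
$\Psi(1\otimes x)=\psi x$.
\item $\cU=\widetilde\cU/\cI$, where $\cI=\cO*K+\cO*\delta K$.
\item $\Psi$ factors through $\cU$ if and only if
$\psi(\iota_{f\xi})=f*\psi(\iota_\xi)$ for all $f\in\cO_X$ and $\xi\in\cT_X$.
\end{enumerate}

\begin{proof}
We must put $\Psi(\omega+a\otimes x)=i(\omega)+a*\psi x$. This map commutes with
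$\delta$, $\partial$ and $\pi$, and with $*$ by (V1). It preserves the pairing,
since \eqref{adjoint}, \eqref{isotropic} and (V5) give the formula \eqref{gram}
in $\cV$. For fixed $u$, the identity $\Psi[u,v]=[\Psi u,\Psi v]$ holds for all
$v$ once it holds for all $v\in1\otimes\fg$, by (V2) and (V8). Since $\psi$
preserves brackets, it therefore holds whenever $u\in1\otimes\fg$. By (V3) it
then holds whenever $v\in1\otimes\fg$, hence always. This proves (1).

Under \eqref{fibre} the kernel of $p$ is $0\times\ker\tau$, on which $*$ is the
ordinary module structure. It contains $K$ and $\delta K$, as we saw in the proof
of Lemma \ref{exact}, and is generated by them by Lemma \ref{tangent}. This
proves (2). As $\Psi$ commutes with $*$ and $\delta$, it kills $\cI$ if and only
if it kills $K$, which is (3).
\end{proof}

\end{document}
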